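\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\roman*)}
\numberwithin{equation}{section}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\LS}{\mathcal{L}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\RS}{\mathcal{R}}
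\newcommand{\Sm}{\mathcal{S}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\US}{\mathcal{U}}
\newcommand{\XS}{\mathcal{X}}
\newcommand{\Hx}{\mathscr{H}}
\newcommand{\Ht}{\widetilde{\mathscr{H}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PR}{\mathrm{P}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}

\title[Poincar\'e duality for surfaces and threefolds]{Poincar\'e duality for the tropical Dolbeault cohomology of open subsets of non-archimedean surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jell and Wanner proved Poincar\'e duality for the tropical Dolbeault cohomology of all open subsets of $\PP^1$ and of Mumford curves. We give a criterion for the same property in any dimension, in terms of varieties over the residue field. If the residue field is algebraic over a finite field, we deduce duality for all open subsets of smooth surfaces, of uniruled and abelian threefolds, and of spaces locally isomorphic to $\PP^3$. For every other residue field, each smooth space of dimension at least two has an open subset on which duality fails. The statement for $\PP^4$ would imply that rational and numerical equivalence agree on threefolds over finite fields.

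\bigskip
\noindent MSC: Primary 32P05; Secondary 14G22, 14C15, 19D45

\bigskip
\noindent Keywords: Berkovich spaces, Tropical Dolbeault cohomology, Poincar\'e duality, Milnor $K$-theory
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, and let $k$ be its residue field. The real $(p,q)$-forms of Chambert-Loir and Ducros \cite{CLD} attach tropical Dolbeault cohomology groups $\HH^{p,q}(V)$ and $\HH^{p,q}_c(V)$ to a $K$-analytic space $V$. If $V$ is smooth of dimension $n$, integration gives maps
\[
\PD\colon \HH^{p,q}(V)\to \HH_c^{n-p,n-q}(V)^*,\qquad [\alpha]\mapsto\Bigl([\beta]\mapsto\int_V\alpha\wedge\beta\Bigr).
\]
We say that $V$ \emph{has $\PD$} if all of them are bijective.

Jell and Wanner showed that an open subset of a smooth curve has $\PD$ if its points of type $2$ have genus $0$ \cite[Theorem 2]{JW}. Jell then proved that a smooth projective curve has $\PD$ exactly when the groups $\mathrm{Pic}^0$ of its residue curves are torsion, and that its open subsets then have $\PD$ too \cite{JellHodge}. Gubler, Jell and Rabinoff obtain duality for all smooth proper curves by enlarging the sheaves of forms \cite{GJR}. In higher dimension, Liu constructed cycle classes and monodromy maps \cite{LiuCycle, LiuMon}. Mikami expressed the cohomology through tropical $K$-groups for smooth varieties over trivially valued fields, and gave a spectral sequence for semistable families over a curve \cite{MikK, MikCoh}.

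We extend the theorem of Jell and Wanner to higher dimension. A point $x$ of an $n$-dimensional space is \emph{divisorial} if the residue field $\Ht(x)$ of $\Hx(x)$ has transcendence degree $n$ over $k$. A function field is \emph{uniruled} if it has a finite extension of the form $F_0(t)$. It is \emph{dominated by a product of curves} if it has a finite extension which is the function field of such a product. We use the same words for a variety or a divisorial point whose function field, respectively residue field, has the property. On a curve, the uniruled divisorial points are the points of type $2$ and genus $0$.

\begin{thm}[Poincar\'e duality]\label{thm1}
Suppose that $k$ is algebraic over a finite field, as it is for $K=\mathbb C_p$. Let $V$ be a smooth $K$-analytic space of dimension $n\le 3$. If $n=3$, suppose that every divisorial point of $V$ is uniruled or dominated by a product of curves. Then $V$ has $\PD$.
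\end{thm}

The space $V$ need not be compact or algebraic, and no semistable model is assumed. By Proposition \ref{prop points}, the hypothesis for $n=3$ holds for all open subsets of
\begin{itemize}
\item spaces locally isomorphic to $\PP^{3,\an}$, the analogues of Mumford curves;
\item smooth uniruled threefolds, such as Fano threefolds;
\item smooth threefolds dominated by a product of curves, such as abelian threefolds.
\end{itemize}
On an arbitrary smooth proper threefold, it excludes only finitely many points.

Theorem \ref{thm1} comes from a criterion valid in every dimension and for every $K$. Let $\KS^p$ be Mikami's sheaf of tropical $K$-groups with real coefficients (see Section \ref{sec K}). A smooth projective variety $Y$ over $k$ has \emph{property $(\PR)$} if
\begin{itemize}
\item $\HH^q(Y,\KS^p)=0$ for $p\ne q$, and
\item every numerically trivial class in $\CH^*(Y)_\Q$ is zero.
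\end{itemize}
We write $(\PR_d)$ for the assertion that all smooth projective $k$-varieties of dimension at most $d$ have property $(\PR)$.

\begin{thm}\label{thm2}
Let $X$ be a non-empty smooth $K$-analytic space of dimension $n\geq 1$. Each of the following statements implies the next.
\begin{enumerate}
\item $(\PR_{n-1})$ holds, and for every divisorial $x\in X$ some finite extension of $\Ht(x)$ has a smooth projective model with property $(\PR)$.
\item Every open subset of $X$ has $\PD$.
\item $(\PR_{n-1})$ holds, and for every divisorial $x\in X$ all smooth projective models of $\Ht(x)$ have property $(\PR)$.
\end{enumerate}
They are equivalent if these fields $\Ht(x)$ have smooth projective models, in particular if $n\le 3$.
\end{thm}

The criterion shows how far the theorem of Jell and Wanner can be extended.

\begin{thm}\label{thm3}
Let $X$ be a non-empty smooth $K$-analytic space of dimension $n\ge1$.
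\begin{enumerate}
\item If all divisorial points of $X$ are uniruled, for instance if $X=\PP^{n,\an}$, then all open subsets of $X$ have $\PD$ if and only if $(\PR_{n-1})$ holds. For $n=2$ and $n=3$ this is the case if and only if $k$ is algebraic over a finite field.
\item If $n\ge2$ and $k$ is not algebraic over a finite field, then some open subset of $X$ does not have $\PD$.
\end{enumerate}
\end{thm}

For $k$ algebraic over a finite field, we do not decide whether all open subsets of $\PP^{4,\an}$ have $\PD$, nor whether all smooth threefolds do. Each statement is equivalent to $(\PR_3)$, which contains Beilinson's conjecture on rational and numerical equivalence for threefolds. The conjectures of Tate and Beilinson together imply $\PD$ for all smooth spaces over such a field $K$ (Remark \ref{rem conj}).

The proofs study the cone $\NS$ of the duality map as a complex of sheaves. Applying the computations of \cite{JW} over large extensions of $K$, we obtain a K\"unneth formula for discs and annuli. This reduces the problem to the stalks of $\NS$ at divisorial points. The stalk at such a point $x$ depends only on $\Ht(x)$. We recover it from a global computation, as Jell did for curves. Since a variety over $k$ need not lift to $K^\circ$, the computation takes place on its tube in a projective space, a device taken from Berthelot's rigid cohomology \cite{Berthelot}. Finally, $(\PR_2)$ requires the vanishing of $\HH^1(Y,\KS^2)$ for surfaces $Y$ over the algebraic closure of a finite field. This is a case of Parshin's conjecture, and we include a proof by counting curves.

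Section \ref{sec prelim} fixes notation and describes the germs of closed forms. Section \ref{sec discs} contains the K\"unneth formula and the reduction to divisorial points, and Section \ref{sec tubes} treats tubes. Property $(\PR)$ is verified in Section \ref{sec finite}. The three theorems are proved in Section \ref{sec PD}.

\section{Preliminaries}\label{sec prelim}

Here we introduce the complex which measures the failure of duality, and relate closed forms to Milnor $K$-theory. Varieties are irreducible. A \emph{smooth space} is a separated smooth $K$-analytic space of pure dimension in the sense of \cite{Ber93}; it has no boundary. We often use the following result \cite[Theorem 3.4.1]{Ber93}.
\begin{enumerate}[label=(G)]
\item The functor $(X',x')\mapsto\Hx(x')$ identifies \'etale germs over $(X,x)$ with finite separable extensions of $\Hx(x)$. In particular, an \'etale map is a local isomorphism at $x'$ if $\Hx(x')=\Hx(x)$.
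\end{enumerate}

\subsection{Forms and the duality map}
Let $X$ be a smooth space of dimension $n$. The sheaves $\AS^{p,q}$ of \cite{CLD} are $c$-soft, and $(\AS^{p,\bullet},d'')$ resolves $\LS^p:=\ker(d''|_{\AS^{p,0}})$ \cite{JellPL}. The sheaf $\LS^p$ is locally spanned over $\R$ by the forms $d'\log|f_1|\wedge\dots\wedge d'\log|f_p|$ with invertible functions $f_i$ \cite[\S3]{LiuMon}. For a locally closed subset $Z\subset X$ we put
\[
\HH^{p,q}(Z):=\HH^q(Z,\LS^p|_Z),\qquad \HH^{p,q}_c(Z):=\HH^q_c(Z,\LS^p|_Z).
\]
Forms always compute the second group, and they compute the first if $Z$ is paracompact. For other $Z$ we take this formula as the definition. Omitting an index means taking the direct sum over all its values.

The presheaves $\DS^{p,q}\colon V\mapsto\AS_c^{n-p,n-q}(V)^*$ are flasque sheaves, where $*$ is the algebraic dual. By Stokes' formula, integration gives a morphism of complexes $\PD\colon\AS\to\DS$, with the usual signs.

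\begin{defn}
Let $\NS=\NS_X$ be the cone of $\PD\colon\AS\to\DS$. We say that $X$ \emph{has $\PD$ at $x$} if the stalk $\NS_x$ is acyclic.
\end{defn}

An open set $V$ has $\PD$ if and only if $R\Gamma(V,\NS)=0$. Hence all open subsets of $X$ have $\PD$ if and only if $X$ has $\PD$ at every point.

\subsection{Tropical $K$-groups}\label{sec K}
Over a trivially valued field, the groups and sheaves of this subsection are due to Mikami \cite{MikK, MikCoh}.

\begin{defn}
For a valued extension $E$ of $K$, let $P_E$ be the set of valuation rings $O$ with $K^\circ+E^{\circ\circ}\subset O\subset E^\circ$. These correspond to the valuation rings of $\widetilde E$ containing $k$. Put $\Gamma_O:=(E^\times/K^\times O^\times)\otimes\R$, and let $T^p(E)$ be the image of
\[
\Lambda^p_\R(E^\times\otimes\R)\to\prod_{O\in P_E}\Lambda^p_\R\Gamma_O.
\]
We write $\{f_1,\dots,f_p\}$ for the image of $f_1\wedge\dots\wedge f_p$. For an extension $F$ of $k$, we define $T^p(F)$ in the same way, with $k$ in place of $K$ and trivial absolute values.
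\end{defn}

For $f\neq0,1$, one of $f$, $1-f$ and $(1-f)/f$ is a unit of $O$. So the algebra $T(E)$ is a quotient of Milnor $K$-theory $K^M(E)\otimes\R$.

\begin{lem}\label{lem T}
\begin{enumerate}
\item An extension $E\subset E'$ induces an injection $T(E)\to T(E')$, which is bijective if $E$ is dense in $E'$.
\item If $E$ is complete and $E'/E$ is finite Galois with group $G$, then $T(E)=T(E')^G$.
\item We have $T^1(E)=(E^\times/K^\times(1+E^{\circ\circ}))\otimes\R$. If $|E^\times|=|K^\times|$, then $T(E)=T(\widetilde E)$.
\item On finitely generated extensions of $k$, the functor $T$ is a quotient of the cycle module $K^M\otimes\R$ in the sense of \cite{Rost}.
\end{enumerate}
\end{lem}
\begin{proof}
Every $O\in P_E$ extends to some $O'\in P_{E'}$, and $\Gamma_O\to\Gamma_{O'}$ is injective. If $E$ is dense, then $E'^\times=E^\times(1+E'^{\circ\circ})$. This gives i). For $\alpha\in K^M(E')$, the sum $\sum_{\sigma\in G}\sigma\alpha$ is the restriction of the norm of $\alpha$, which gives ii). An element of $\widetilde E$ which is a unit in all valuation rings containing $k$ lies in $k$, and $E^\times/K^\times(1+E^{\circ\circ})=\widetilde E^\times/k^\times$ if the value groups agree. This gives iii).

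For iv), which is \cite[Theorem 1.1]{MikK}, we check that residues and norms preserve the kernel of $K^M\otimes\R\to T$. The value of a residue $\partial_v\alpha$ at a valuation $O$ of the residue field of $v$ is a contraction of the value of $\alpha$ at the composite of $v$ and $O$. The norm of $\alpha$ becomes a multiple of the sum of the conjugates of $\alpha$ in a normal closure, and i) applies over $k$ as well.
\end{proof}

For a smooth $k$-variety $Y$, let $\KS^p$ be the Zariski sheaf of elements of $T^p(k(Y))$ without residues. By \cite[Theorem 6.1, Corollary 6.5]{Rost}, the groups $\HH^q(Y,\KS^p)$ are computed by the cycle complex, whose $q$-th term is
\[
\bigoplus_{y\in Y,\ \operatorname{codim}y=q}T^{p-q}(k(y)).
\]
The same theorem, applied to the kernel in iv), shows that $\KS^p$ is a quotient of the corresponding sheaf for $K^M_p\otimes\R$. So it is locally spanned by symbols of units \cite{Kerz}. It follows that:
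\begin{itemize}
\item $\HH^q(Y,\KS^p)=0$ for $q>p$, and also for $p>\dim Y$, because $\dim\Gamma_O\le\dim Y$;
\item $\HH^p(Y,\KS^p)=\CH^p(Y)_\R$, and the cup product is the intersection product up to sign;
\item $\HH^0(Y,\KS^p)=0$ if $p>0$ and $Y$ is projective, because every valuation then has a centre on $Y$.
\end{itemize}

\begin{lem}\label{lem P}
Let $Y$ be smooth and projective of dimension $d$, and let $\lambda\neq0$ be a linear form on $\CH^d(Y)_\R$. Then $Y$ has property $(\PR)$ if and only if the maps
$\HH^q(Y,\KS^p)\to\HH^{d-q}(Y,\KS^{d-p})^*$, $a\mapsto(b\mapsto\lambda(ab))$,
are all bijective.
\end{lem}
\begin{proof}
Either condition gives $\dim\CH^d(Y)_\R=1$, so that $\lambda$ is a multiple of the degree. For $p\neq q$, the source or the target is zero, so bijectivity means that both are. For $p=q$, use that cycles modulo numerical equivalence form a space of finite dimension.
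\end{proof}

\subsection{Germs of closed forms}

\begin{prop}\label{prop stalk}
Let $Z$ be a good analytic space over a complete extension of $K$, let $f_1,\dots,f_m$ be units on $Z$, and let $\alpha\in\Lambda^p\R^m$. The set of $z\in Z$ with $\alpha(f)=0$ in $T^p(\Hx(z))$ is open. If $Z$ is a smooth space over $K$, it is the set of points at which the form $\alpha(d'\log|f|)$ has zero germ.
\end{prop}
\begin{proof}
Let $W=\mathscr M(A)$ be an affinoid neighbourhood of $z$, and let $A^+$ be the integral closure of $K^\circ+A^{\circ\circ}$. The quasi-compact space $\Spa(A,A^+)$ of \cite{Huber} maps continuously to $W$, with fibre $P_{\Hx(w)}$ over $w$. At a point $(w,O)$, the image of $\alpha(f)$ in $\Lambda^p\Gamma_O$ is zero if and only if $\alpha$ lies in the ideal generated by
$M:=\{u\in\Z^m\mid f^u\in K^\times O^\times\}$.
In that case the image is zero on a rational neighbourhood
\begin{equation}\label{eq rational}
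\{|f^u|=|c_u|\text{ for $u$ in a basis of }M\},\qquad c_u\in K^\times.
\end{equation}
So the locus where it is not zero is quasi-compact and has closed image in $W$. This proves the first claim.

Now let $Z$ be a smooth space, and take $W$ strictly affinoid. If $\alpha(f)$ vanishes at $z$, we can shrink $W$ so that finitely many sets \eqref{eq rational} cover it. Then $\log|f|(W)$ lies in finitely many affine subspaces on which $\alpha$ restricts to zero, and the form vanishes.

Conversely, if the germ of the form is zero, we can shrink $W$ so that $\alpha$ vanishes on each cell of the polyhedral set $\log|f|(W)$. The affine spans of the cells have integral equations with constants in $\log|K^\times|$. So $W$ is a finite union of sets \eqref{eq rational}, for lattices $M$ whose ideals contain $\alpha$. These sets also cover $\Spa(A,A^\circ)$ \cite[\S4]{Huber}. As $z$ is an interior point of $W$, the image of $A^\circ$ in $\Ht(z)$ is $k$. Hence $P_{\Hx(z)}\subset\Spa(A,A^\circ)$, and $\alpha(f)=0$ in $T^p(\Hx(z))$.
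\end{proof}

The families in $\prod_zT^p(\Hx(z))$ which are locally of the form $\alpha(f)$ therefore form a sheaf $\TS^p$ on $Z$ with stalks $T^p(\Hx(z))$. On a smooth space we have $\TS^p=\LS^p$. The restriction of $\TS^p$ to a fibre of a morphism is the sheaf $\TS^p$ of that fibre.

\begin{lem}\label{lem Galois}
Let $f\colon X'\to X$ be a finite \'etale Galois cover of smooth spaces with group $G$. Then $\NS_X\simeq(f_*\NS_{X'})^G$ in the derived category. In particular, for $x'$ over $x$, the cohomology of $\NS_x$ is the part of the cohomology of $\NS_{x'}$ fixed by the stabilizer of $x'$.
\end{lem}
\begin{proof}
Lemma \ref{lem T} ii) gives $\LS_X=(f_*\LS_{X'})^G$. Both $f_*$ and $G$-invariants are exact. So $\AS_X\to(f_*\AS_{X'})^G$ is a quasi-isomorphism, and so is the dual map $(f_*\DS_{X'})^G\to\DS_X$. Composing $\PD_{X'}$ with these two maps gives $|G|\cdot\PD_X$.
\end{proof}

\section{Cohomology of families of discs and annuli}\label{sec discs}

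We prove a relative version of the computations of Jell and Wanner, and use it to reduce duality to divisorial points.

\subsection{A K\"unneth formula}
Let $B$ be $\PP^{1,\an}$, or an open or closed disc or annulus in it, with coordinate $t$ and radii in $|K^\times|$. Let $\chi\geq0$ be a suitable bump function, and put
\[
\omega:=d'\log|t|,\qquad \epsilon:=\chi(\log|t|)\,d''\log|t|,\qquad h:=\omega\wedge\epsilon.
\]
The dimensions found in \cite[Theorems 1 and 3]{JW}, together with $\int h\ne0$, give the following bases.
\[
\begin{array}{c|ccc}
B&\PP^{1,\an}&\text{open disc}&\text{open annulus}\\\hline
\HH(B)&1,\ h&1&1,\ \omega\\
\HH_c(B)&1,\ h&h&\epsilon,\ h
\end{array}
\]
Passing to the limit over neighbourhoods shows that a closed disc or annulus has the same $\HH$ as an open one. In particular, these groups do not change when the ground field is replaced by a complete algebraically closed extension.

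For a subset $Z$ of a smooth space $S$, we write $Z\times B$ for its preimage under $\pi\colon S\times B\to S$.

\begin{prop}\label{prop Kunneth}
For every locally closed $Z\subset S$, the products
\[
\HH_c(Z)\otimes\HH_c(B)\to\HH_c(Z\times B)\quad\text{and}\quad\HH(Z)\otimes\HH(B)\to\HH(Z\times B)
\]
are isomorphisms.
\end{prop}
\begin{proof}
It is enough to show that $\LS_S\otimes\HH_c(B)\to R\pi_!\LS$ is a quasi-isomorphism. This gives the first assertion, and the second for compact $B$. The second follows for open $B$ by exhausting $B$ with closed discs or annuli. By proper base change we must show, for $E=\Hx(s)$ with $s\in S$, that
\begin{equation}\label{eq fibre}
T(E)\otimes\HH_c(B)\to\HH_c(B_E,\TS)
\end{equation}
is bijective. Let $\Omega$ be the completed algebraic closure of $E$. The space $B_\Omega$ is the limit of the $B_{E'}$ for finite Galois extensions $E'/E$, and $B_E$ is the quotient of $B_{E'}$ by the Galois group. By Lemma \ref{lem T} i) and ii), the map \eqref{eq fibre} is obtained from its analogue over $\Omega$ by taking Galois invariants. So we may replace $E$ by $\Omega$.

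Let $\LS^1_\Omega$ be the sheaf of closed $(1,0)$-forms on $\PP^{1,\an}_\Omega$ for the ground field $\Omega$. By Lemma \ref{lem T} iii) it equals $\TS^1/T^1(\Omega)$. We claim that multiplication is an isomorphism
\begin{equation}\label{eq mult}
T^{p-1}(\Omega)\otimes\LS^1_\Omega\to\TS^p/T^p(\Omega).
\end{equation}
It is surjective on stalks, because $K^M(\Omega(t))$ is generated as a module over $K^M(\Omega)$ by $1$ and the symbols $\{t-a\}$ \cite[Theorem 2.3]{Milnor}. For injectivity we distinguish the types of points. At points of type $1$ or $4$ the source is zero.

At a point of type $3$, the stalk of $\LS^1_\Omega$ is spanned by one class $\{t-a\}$. Each $O\in P_\Omega$ has an extension $O'$ with $\Gamma_{O'}=\Gamma_O\oplus\R\{t-a\}$, and injectivity follows.

A point of type $2$ may be assumed to be the Gauss point. The stalk of $\LS^1_\Omega$ has the basis $\{t-a_i\}$, where the $a_i$ represent the elements of $\widetilde\Omega$. Given $i$ and $O\in P_\Omega$, let $O'$ be the composite of the Gauss valuation, the order at $\tilde a_i$ and the valuation of $\widetilde\Omega$ defined by $O$. Then $\Gamma_{O'}=\Gamma_O\oplus\R\{t-a_i\}$, and $\{t-a_j\}$ maps to $\Gamma_O$ for $j\ne i$. So $\sum_j\gamma_j\{t-a_j\}\in T^p(\Omega)$ forces $\gamma_i$ to vanish at every $O$. This proves the claim.

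We now have an exact sequence $0\to T^p(\Omega)\to\TS^p\to T^{p-1}(\Omega)\otimes\LS^1_\Omega\to0$. By the table, its outer terms have the groups $T^p(\Omega)\otimes\HH^{0,q}_c(B)$ and $T^{p-1}(\Omega)\otimes\HH^{1,q}_c(B)$ as their cohomology with compact support on $B_\Omega$. The map \eqref{eq fibre} lifts the latter groups. It therefore splits the long exact sequence and is bijective.
\end{proof}

Let $\DD$ be the open unit disc.

\begin{kor}\label{kor Kunneth}
\begin{enumerate}
\item If $B$ is open in $\PP^{1,\an}$ and $W\subset S$ is open and $\sigma$-compact, then $\NS(W\times B)\simeq\NS(W)\otimes\AS(B)$, by a chain of quasi-isomorphisms compatible with restriction in $W$ and $B$.
\item For $s\in S$ and $c\geq0$, the complex $R\Gamma_c(\{s\}\times\DD^c,\NS_{S\times\DD^c})$ is quasi-isomorphic to a shift of $\NS_{S,s}$.
\end{enumerate}
\end{kor}
\begin{proof}
Consider the maps
\begin{multline*}
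\AS(W)\otimes\AS(B)\xrightarrow{u}\AS(W\times B)\xrightarrow{\PD}\AS_c(W\times B)^*\\
\xrightarrow{v}(\AS_c(W)\otimes\AS_c(B))^*\xleftarrow{w}\AS_c(W)^*\otimes\AS(B).
\end{multline*}
Here $u$ and $v$ are quasi-isomorphisms by Proposition \ref{prop Kunneth}, and $w$ is one by the table. The tropicalization of a product of charts is the product of the tropicalizations, with the product weights. Fubini's theorem thus gives $v\circ\PD\circ u=w\circ(\PD\otimes\mathrm{id})$. Taking cones proves i).

For $\pi\colon S\times\DD\to S$, the complex $R\pi_!\NS$ is obtained by sheafifying the shifted cone of
\[
\NS(W\times\PP^{1,\an})\to\varinjlim_{\rho<1}\NS(W\times\{|t|>\rho\}),
\]
where the discs on the right contain $\infty$. By i) and the table, it is a shift of $\NS_S$. Iterating this and taking the stalk at $s$ proves ii).
\end{proof}

\subsection{Reduction to divisorial points}

\begin{lem}\label{lem coord}
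Let $X$ be a smooth space of dimension $n$, let $x\in X$, and let $f_1,\dots,f_n\in\Ht(x)$. Near $x$ there is an \'etale map to $\A^{n,\an}$ whose coordinates have residues $f_1,\dots,f_n$ at $x$.
\end{lem}
\begin{proof}
Choose lifts $g_i\in\OS_{X,x}$ and \'etale coordinates $t_i$. The Jacobian determinant of $(g_i+\varepsilon t_i)_i$ at $x$ is a monic polynomial in $\varepsilon$. Take a small $\varepsilon\in K$ which is not a root.
\end{proof}

\begin{lem}\label{lem field}
Let $x\in X$ and $x'\in X'$ be divisorial points of smooth spaces of dimension $n$. Then $\Ht(x)$ is finitely generated over $k$. If there is a $k$-embedding $\iota\colon\Ht(x)\to\Ht(x')$ and $X'$ has $\PD$ at $x'$, then $X$ has $\PD$ at $x$.
\end{lem}
\begin{proof}
Applied to a transcendence basis $f$, Lemma \ref{lem coord} gives an \'etale germ $(X,x)\to(\A^{n,\an},\zeta)$, where $\zeta$ is the Gauss point. So $\Ht(x)$ is finite over $k(f)$, and we can choose $f$ again so that this extension is separable. The field $\Hx(\zeta)$ is stable \cite[5.3.2, 3.6.2]{BGR} and has divisible value group. Hence $\Hx(x)/\Hx(\zeta)$ is unramified.

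Lift $\iota(f)$ in the same way to an \'etale germ $(X',x')\to(\A^{n,\an},\zeta)$. By Hensel's lemma, $\iota$ lifts to an $\Hx(\zeta)$-embedding $\Hx(x)\to\Hx(x')$. By (G) this comes from an \'etale germ $(X',x')\to(X,x)$. Lemma \ref{lem Galois}, applied to a Galois closure, embeds the cohomology of $\NS_x$ into that of $\NS_{x'}$.
\end{proof}

Every finitely generated extension $F$ of $k$ is the residue field of a divisorial point, as one sees by lifting a smooth affine model to $K^\circ$.

\begin{defn}
We say that $F$ \emph{has $\PD$} if $\PD$ holds at one, and hence at every, divisorial point with residue field $F$.
\end{defn}

By Lemma \ref{lem field}, $F$ has $\PD$ as soon as some finite extension has, separable or not.

\begin{prop}\label{prop nondiv}
Suppose that all finitely generated $F/k$ with $\trdeg F\le d$ have $\PD$. Then every smooth space $X$ has $\PD$ at all points $x$ with $\trdeg\Ht(x)\le d$.
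\end{prop}
\begin{proof}
We use induction on $n=\dim X$, and may assume that $x$ is not divisorial. Let $\nu$ be a cohomology class of $\NS_x$. We shrink $X$ so that $\nu$ is defined on $X$. By Lemma \ref{lem coord}, we may also assume that there is a smooth map $f\colon X\to S\subset\A^{n-1,\an}$ such that $\Ht(x)$ is algebraic over $\Ht(s)$, where $s=f(x)$.

Let $\Omega$ be the completed algebraic closure of $\Hx(s)$, and let $\bar x$ be a point over $x$ of the curve $X_s\hat\otimes\Omega$. It is not of type $2$, so it has a basis of neighbourhoods which are discs or annuli \cite[Proposition 3.6.1]{Ber93}. We can thus find an affinoid neighbourhood $W$ of $\bar x$ and an isomorphism $t\colon W\to\bar B_\Omega$, where $\bar B$ is a closed disc or annulus over $K$, such that $t(\bar x)$ lies in the corresponding open disc or annulus $B_\Omega$. We may take $W$ to be a rational domain in the geometric fibre of an affinoid neighbourhood of $x$.

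Small perturbations of the functions involved change neither $W$ nor the fact that $t$ is an isomorphism. The local rings of the \'etale germs over $(S,s)$ together have dense image in $\Omega$. After shrinking $S$, we may therefore assume that $W$ and $t$ are defined by functions on open subsets of $X':=X\times_SS'$, for a finite \'etale Galois cover $(S',s')\to(S,s)$.

Let $W'$ and $x'$ be the images of $W$ and $\bar x$ in $X'_{s'}$. The map $t\colon W'\to\bar B_{\Hx(s')}$ is an isomorphism, since it becomes one over $\Omega$. So the map $(f,t)$ to $S'\times\A^{1,\an}$ is \'etale along $W'$, is injective on $W'$, and preserves the completed residue fields there. By (G) and the compactness of $W'$, it is an open immersion near $W'$. Its image contains $S''\times B$ for all small neighbourhoods $S''$ of $s'$.

By induction, $S'$ has $\PD$ at $s'$. Corollary \ref{kor Kunneth} i) shows that the pullback of $\nu$ vanishes on $S''\times B$ for small $S''$. It thus vanishes at $x'$, and $\nu=0$ by Lemma \ref{lem Galois}.
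\end{proof}

\section{Cohomology of tubes}\label{sec tubes}

We next translate $\PD$ for a field into property $(\PR)$ for its models.

Let $\XS$ be a smooth separated $K^\circ$-scheme of finite type and pure relative dimension. The generic fibre of its formal completion is a compact subset of the smooth space $\XS_K^{\an}$ and has a reduction map to $\XS_k$. The \emph{tube} $\tube{Z}=\tube{Z}_{\XS}$ of a subset $Z\subset\XS_k$ is its preimage. If $Y$ is a subvariety and $U\subset Y$ is open, then $\tube Y$ is locally compact and $\sigma$-compact, and $\tube U$ is \emph{closed} in $\tube Y$. The tube of a generic point $\eta$ of $\XS_k$ is a single divisorial point $x_\eta$, with residue field $k(\eta)$ and value group $|K^\times|$.

The following is a form of Berthelot's fibration theorem \cite{Berthelot}.

\begin{lem}\label{lem fibration}
\begin{enumerate}
\item If an \'etale map $\XS'\to\XS$ sends a locally closed subscheme $Z'\subset\XS'_k$ isomorphically onto a locally closed subscheme $Z$, then it induces a homeomorphism $\tube{Z'}\to\tube Z$ and is a local isomorphism along $\tube{Z'}$.
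\item A smooth subvariety $Y\subset\XS_k$ of codimension $c$ is covered by open sets $U$ with smooth lifts $\US$ such that $\tube U_{\XS}\cong\tube U_{\US}\times\DD^c$, compatibly with $\AS$, $\NS$ and the reduction maps to $U$. The coordinates on $\DD^c$ can be taken to be given lifts of local equations of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
For i), shrink the schemes so that $Z$ is closed and $Z'$ is its preimage. The map of tubes is then proper. By Hensel's lemma it is bijective and preserves completed residue fields, so (G) applies.

For ii), choose locally an \'etale map $(u,t)\colon\XS\to\A^d\times\A^c$ such that $t=0$ defines $Y$ in $\XS_k$, and put $\US:=\{t=0\}$. Apply i) to both projections of $\XS\times_{\A^{d+c}}(\US\times\A^c)$ and to the diagonal copy of $\US_k$.
\end{proof}

\begin{kor}\label{kor point}
For $z\in\XS_k$, the field $k(z)$ has $\PD$ if and only if $R\Gamma_c(\tube z,\NS)=0$.
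\end{kor}
\begin{proof}
Apply Lemma \ref{lem fibration} ii) to the smooth locus of the closure of $z$. It gives $\tube z\cong\{x_z\}\times\DD^c$ for a divisorial point $x_z$ with residue field $k(z)$. Now use Corollary \ref{kor Kunneth} ii).
\end{proof}

The first part of the next proposition is the analogue for tubes of \cite[Theorem 1.1]{MikCoh}. Like that theorem, it rests on the method of Quillen and Gabber.

\begin{prop}\label{prop tube}
Let $Y\subset\XS_k$ be a smooth subvariety of codimension $c$. There are isomorphisms $\HH^{p,q}(\tube Y)\cong\HH^q(Y,\KS^p)$ compatible with products. Moreover, $\HH_c(\tube Y)$ is a free $\HH(\tube Y)$-module on one generator $\theta$ of bidegree $(c,c)$.
\end{prop}
\begin{proof}
For open $U\subset Y$ put $\FS(U):=\Gamma(\tube U,\AS)$ and $\FS_c(U):=\Gamma_c(\tube U,\AS)$. Sections glue along finite closed covers, and $\AS$ is soft on $\tube Y$. So $\FS$ and $\FS_c$ are complexes of flasque sheaves on $Y$. We determine their cohomology sheaves.

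Suppose first that $c=0$, and let $\eta$ be the generic point of $Y$. Then $\FS_\eta=\AS_{x_\eta}$. Its cohomology is $T(k(Y))$, placed in degree $q=0$. We claim that $\FS_y\to\FS_\eta$ is injective on cohomology for all $y\in Y$.

Let $y\in U$, and let $a\in\HH(\tube U)$ vanish on $\tube{U\setminus Z}$ for a closed subset $Z\neq U$. Then $a$ comes from $\HH_c(\tube Z)$. We use Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK}. After shrinking $U$ around $y$, it gives an open subset $S$ of an affine space and an \'etale map $\varphi\colon U\to S\times\A^1$ such that $Z$ is finite over $S$, $\varphi|_Z$ is a closed immersion and $\varphi^{-1}(\varphi(Z))=Z$. Lift $\varphi$ to $K^\circ$. By Lemma \ref{lem fibration} i), $a$ is the pullback of a class $b\in\HH(\tube S\times\PP^{1,\an})$ which comes from $\HH_c(\tube{\varphi(Z)})$. This class vanishes on the product of $\tube S$ with a small disc around $\infty$. By Proposition \ref{prop Kunneth} it lies in $\HH(\tube S)\otimes h$. So it vanishes on $\tube S\times\{|t|\le1\}$, which contains the image of $\tube U$. Hence $a=0$, as claimed.

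Thus $\FS$ has only one cohomology sheaf, and this is a subsheaf of the constant sheaf $T(k(Y))$. It contains $\KS$, because units lift to $\XS$. To prove equality, let $\alpha$ be a germ of it at a point $\xi$ of codimension one, with local equation $t$. Write $\alpha=\beta+\{t\}\gamma$ with $\beta,\gamma\in\KS_\xi$. The residue of $\alpha$ is the value $\gamma(\xi)\in T(k(\xi))$.

By Lemma \ref{lem fibration}, $\tube\xi$ is an open disc with coordinate $t$ over a field $E$ with $T(E)=T(k(\xi))$. On this disc, $\gamma$ is the constant $\gamma(\xi)$, and $\alpha-\beta$ is constant by \eqref{eq fibre}. The sections $\alpha-\beta$ and $\{t\}\gamma$ agree near $x_\eta$. Since $\tube\xi\cup\{x_\eta\}$ is compact, they agree on an annulus $\rho<|t|<1$ in $\tube\xi$. Now \eqref{eq fibre} for a closed annulus gives $\gamma(\xi)=0$. Hence $\FS$ resolves $\KS$.

For general $c$, Lemma \ref{lem fibration} ii) and Proposition \ref{prop Kunneth} show that $\FS$ resolves $\KS$ locally. Each local identification sends a symbol of units to the symbol of arbitrary lifts to $\XS$, so the identifications glue. The same results show that $\FS_c$ has only one cohomology sheaf, in degree $q=c$, and that this is locally a free $\KS$-module on one generator with $p=c$. Its part with $p=c$ is locally constant with stalk $\R$. It is constant because $Y$ is irreducible, and any non-zero section can be taken as $\theta$.
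\end{proof}

\begin{kor}\label{kor tube}
Let $Y\subset\PP^N_k$ be a smooth closed subvariety. Then $R\Gamma_c(\tube Y,\NS)=0$ if and only if $Y$ has property $(\PR)$.
\end{kor}
\begin{proof}
The tube $\Theta:=\tube Y$ is open in $\PP^{N,\an}$. We have $\Gamma_c(\Theta,\DS)=\varinjlim_Z\Gamma(Z,\AS)^*$, where $Z$ runs through the compact subsets of $\Theta$.

Lift homogeneous generators of the ideal of $Y$ to forms $g_j$ over $K^\circ$. For $\rho<1$ in $|K^\times|$, let $Z_\rho$ be the compact set where $|g_j|\le\rho\max_i|x_i|^{\deg g_j}$ for all $j$. These sets exhaust $\Theta$. Cover $Y$ by finitely many affine charts as in Lemma \ref{lem fibration} ii). On each, the dehomogenized $g_j$ and the coordinates of $\DD^c$ generate the same ideal modulo some element of $K^{\circ\circ}$. For $\rho$ close to $1$, the set $Z_\rho\cap\tube U$ is therefore the product of $\tube U_{\US}$ with a closed polydisc.

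By Proposition \ref{prop Kunneth}, restriction from $\FS$ to the flasque complex $U\mapsto\Gamma(Z_\rho\cap\tube U,\AS)$ is then a quasi-isomorphism. So $\HH(\Theta)=\HH(Z_\rho)$, and the cohomology of $\Gamma_c(\Theta,\DS)$ is $\HH(\Theta)^*$.

Consequently $R\Gamma_c(\Theta,\NS)=0$ if and only if integration gives an isomorphism $\HH_c(\Theta)\to\HH(\Theta)^*$. By Proposition \ref{prop tube}, this is the map of Lemma \ref{lem P} for $\lambda(a):=\int_\Theta a\theta$, up to signs. Finally $\lambda\ne0$, because integration on $\Theta$ is not zero.
\end{proof}

\begin{satz}\label{satz fields}
\begin{enumerate}
\item $(\PR_d)$ holds if and only if all finitely generated $F/k$ with $\trdeg F\le d$ have $\PD$.
\item Assume $(\PR_{d-1})$, and let $Y$ be smooth and projective of dimension $d$. Then $k(Y)$ has $\PD$ if and only if $Y$ has property $(\PR)$.
\end{enumerate}
\end{satz}
\begin{proof}
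We use induction on $d$, the case $d=0$ being clear. In ii), all fields of transcendence degree less than $d$ then have $\PD$. Embed $Y$ in $\PP^N_k$. We claim that
\[
R\Gamma_c(\tube Z,\NS)\simeq R\Gamma_c(\tube\eta,\NS)
\]
for every closed $Z\subset Y$ and every generic point $\eta$ of $Z$. By noetherian induction and Corollary \ref{kor point}, we may assume that the left side vanishes for all proper closed subsets of $Z$. Then $R\Gamma_c(\tube Z,\NS)\simeq R\Gamma_c(\tube U,\NS)$ for all open $U\subset Z$ containing $\eta$. The closed sets $\tube U$ have intersection $\tube\eta$, so the claim follows by passing to the limit.

For $Z=Y$, the claim and Corollaries \ref{kor point} and \ref{kor tube} give ii). Every $F$ has a finite extension with a smooth projective model \cite[Theorem 4.1]{deJong}. So i) follows from ii) and Lemma \ref{lem field}.
\end{proof}

\section{Varieties over the algebraic closure of a finite field}\label{sec finite}

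In this section, $k$ is algebraic over a finite field. We establish property $(\PR)$ for surfaces and for products of three curves.

\subsection{Counting curves on a surface}
Let $Y$ be a smooth projective surface over $k$, and let $H$ be the $m$-th multiple of a very ample divisor, with $m\ge5$. Subschemes of length at most $6$ then impose independent conditions on $|H|$. Put $N:=\dim|H|$ and $e:=H^2$. Fix a finite set $\RS$ of members of $|H|$, each a sum of two distinct smooth irreducible curves.

Let $\F_r\subset k$ run through the finite fields containing a fixed field of definition of $Y$, $H$ and these curves. The symbols $o$ and $O$ refer to $r\to\infty$. They, and the constant $c>0$ below, depend only on $Y$, $H$ and $\RS$.

Let $\Sm$ be the set of smooth members of $|H|$ defined over $\F_r$. For $I\subset Y(\F_r)$ with $|I|\le2$, let $\Sm_I$ consist of those which contain $I$. A general member through $I$ is smooth, so $|\Sm_I|=(1+o(1))r^{N-|I|}$. For $D\in\Sm$ and $Z\in\Sm\cup\RS$, we write $D\sim Z$ if $D\cap Z$ consists of $e$ distinct $\F_r$-rational points.

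\begin{lem}\label{lem count}
Let $Z$ belong to $\Sm\cup\RS$, or be a sum of two distinct members of $\Sm$. Let $Z_i$ be its components, and put $e_i:=H\cdot Z_i-|I\cap Z_i|$. The number of $D\in\Sm_I$ which meet each $Z_i$ transversally in $\F_r$-rational points, and contain no singular point of $Z$ outside $I$, is
\[
(1+o(1))\,\frac{r^{N-|I|}}{\prod_ie_i!}.
\]
\end{lem}
\begin{proof}
Let $\Pi\subset|H|$ be the linear system of curves through $I$, and let $Z_i^\circ$ be $Z_i$ without $I$ and the singular points of $Z$. The smooth members which are transversal to each $Z_i$ and avoid the singular points outside $I$ form a dense open subset of $\Pi$. Over it, the points of $D\cap Z_i^\circ$ form a finite \'etale cover of degree $e_i$. We show by the usual uniform position argument that the geometric monodromy group is $\prod_i\mathfrak S_{e_i}$.

The triples $(D,y,y')$ with distinct $y,y'\in D\cap Z_i^\circ$ form a projective bundle over an irreducible base. So the group is doubly transitive on the $i$-th set. Next fix $y\in Z_i^\circ$, and let $D_0$ be general among the members of $\Pi$ tangent to $Z_i$ at $y$. By the independence of conditions of length at most $6$, the intersection multiplicity at $y$ is $2$, all other intersections with the components are transversal, and $D_0$ avoids the singular points outside $I$. Over the strict henselization of $\Pi$ at $D_0$, the incidence scheme therefore consists of sheets of degree one and a single local sheet of degree two. This sheet is irreducible, because the incidence scheme is a projective bundle over $Z_i^\circ$ and hence regular. So the group contains a transposition in the $i$-th factor, and thus the whole factor.

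The variety parametrizing $D$ together with orderings of the sets $D\cap Z_i^\circ$ is therefore geometrically irreducible of dimension $N-|I|$. As $Z$ and $I$ vary, these varieties lie in finitely many families of finite type. By the Lang--Weil estimate \cite{LW}, they have $(1+o(1))r^{N-|I|}$ rational points, uniformly.
\end{proof}

For a real function $f$ on a finite set, put $\|f\|^2:=\sum f(x)^2$. Part ii) below is the second moment criterion for quasi-random graphs \cite{CGW}; compare also \cite{Tao}.

\begin{lem}\label{lem estimates}
For large $r$ the following hold.
\begin{enumerate}
\item Let $Z\in\Sm\cup\RS$, and let $\chi$ be a function on the smooth $\F_r$-points of $Z$ with sum zero on each component. Put $s(D):=\sum_{x\in D\cap Z}\chi(x)$ for $D\sim Z$. Then
\[
\sum_{D\sim Z}s(D)=o(r^{N-1/2})\|\chi\|,\qquad\sum_{D\sim Z}s(D)^2\ge c\,r^{N-1}\|\chi\|^2.
\]
\item For functions $f,g$ on $\Sm_I$ we have
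\[
\sum_{C,D\in\Sm_I,\ C\sim D}f(C)g(D)=\frac{\sum f\cdot\sum g}{(e-|I|)!}+o(r^{N-|I|})\|f\|\|g\|.
\]
\item If $f$ is a function on $\Sm_{\{x\}}$ with sum zero, then
\[
\sum_{y\in Y(\F_r)\setminus\{x\}}\Bigl(\sum_{C\in\Sm_{\{x,y\}}}f(C)\Bigr)^2\le r^{N-2}\|f\|^2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
i) By Lemma \ref{lem count}, the number of $D\sim Z$ through a smooth point on $Z_i$ is $(c_i+o(1))r^{N-1}$. The number through two distinct smooth points on $Z_i$ and $Z_j$ is $(c_{ij}+o(1))r^{N-2}$. Here $c_i$ and $c_{ij}$ are positive constants. Also $\sum|\chi(x)|=O(r^{1/2})\|\chi\|$. In the first sum the main terms cancel, which gives the first estimate. In the second, the diagonal terms contribute at least $(\min c_i+o(1))r^{N-1}\|\chi\|^2$. The other terms contribute a main part $O(r^{N-2})\|\chi\|^2$ and an error $o(r^{N-1})\|\chi\|^2$.

ii) Let $M$ be the symmetric matrix on $\Sm_I$ with entries $1_{C\sim D}-1/(e-|I|)!$. For $C\ne C'$, apply Lemma \ref{lem count} to $C$, $C'$ and $C+C'$. Only $O(r^{N-|I|-1})$ curves pass through a point of $(C\cap C')\setminus I$, so the $(C,C')$-entry of $M^2$ is $o(r^{N-|I|})$. The diagonal entries are $O(r^{N-|I|})$. Bounding the row sums of $M^2$ shows that $M$ has operator norm $o(r^{N-|I|})$.

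iii) Extend $f$ by zero to the projective space of all $\F_r$-members of $|H|$ through $x$. The points $y\ne x$ define distinct hyperplanes in it. Let $v_y$ be the indicator function of such a hyperplane minus its mean, and put $\pi_j:=|\PP^j(\F_r)|$. The Gram matrix of the $v_y$ is $r^{N-2}\mathrm{Id}+(\pi_{N-3}-\pi_{N-2}^2/\pi_{N-1})J$, where all entries of $J$ are $1$. The coefficient of $J$ is negative. So $\sum_y\langle f,v_y\rangle^2\le r^{N-2}\|f\|^2$, which is the assertion.
\end{proof}

\subsection{Property $(\PR)$ in small dimension}

\begin{prop}\label{prop K2}
Every smooth projective surface $Y$ over $k$ satisfies $\HH^1(Y,\KS^2)=0$.
\end{prop}
\begin{proof}
Let $\xi=(f_C)\in\bigoplus_CT^1(k(C))$ have total divisor zero. We must show that it is a linear combination of residues of symbols.

We may assume that the curves $C$ with $f_C\ne0$ are smooth. Indeed, blow up points until their strict transforms are smooth. The total divisor on the new surface has degree zero on each fibre, so it can be cancelled by elements on the exceptional curves. An expression of the resulting cycle by symbols gives one for $\xi$.

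Take $H$ as above and so large that $H-C$ is very ample for all these $C$. Choose a smooth curve $C'\ne C$ in $|H-C|$ avoiding the support of $\operatorname{div}f_C$, and let $\RS$ consist of the curves $C+C'$. Take $r$ large, and such that these supports consist of $\F_r$-points.

Let $\lambda$ be a linear form on $\bigoplus_CT^1(k(C))$ which vanishes on the residues of all symbols. It suffices to show $\lambda(\xi)=0$. For a smooth irreducible curve $C\subset Y$, the group $\mathrm{Pic}^0(C)$ is torsion. So $T^1(k(C))$ is the space of real divisors of degree zero on $C$, and $\lambda$ is given on it by a function $\varphi_C\colon C(k)\to\R$. For distinct smooth irreducible curves put
\[
\psi(C,D):=\sum_{x\in C\cap D}(C\cdot D)_x\,(\varphi_C(x)-\varphi_D(x)),
\]
and extend this additively to $\RS$. Choose a smooth $H_0\in|H|$ not defined over $\F_r$, and put $\alpha(Z):=\psi(Z,H_0)$. Let $s_Z,s_D,s_0$ be equations of $Z$, $D$ and $H_0$. Applying $\lambda$ to the residues of $\{s_Z/s_0,s_D/s_0\}$ gives $\psi(Z,D)+\psi(D,H_0)+\psi(H_0,Z)=0$. That is,
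\begin{equation}\label{eq cocycle}
\psi(Z,D)=\alpha(Z)-\alpha(D)\qquad\text{for }Z\in\Sm\cup\RS\text{ and }D\sim Z.
\end{equation}

\emph{Step 1: curves in $\Sm$.} Consider the finite set of pairs $(C,x)$ with $C\in\Sm$ and $x\in C(\F_r)$. By orthogonal projection we can write
\[
\varphi_C(x)=a(C)+b(x)+\chi(C,x)
\]
on this set, where $\chi$ has sum zero for each fixed $C$ and for each fixed $x$. Let $\beta$ be the function $\alpha-ea$ on $\Sm$ minus its mean. On the set of ordered pairs $C\sim D$ in $\Sm$, define
\begin{align*}
s_1(C,D)&:=\sum_{x\in C\cap D}\chi(C,x),& s_2(C,D)&:=s_1(D,C),\\
\beta_1(C,D)&:=\beta(C),&\beta_2(C,D)&:=\beta(D).
\end{align*}
Then \eqref{eq cocycle} says that $s_1-s_2-\beta_1+\beta_2=0$. Put $Q:=r^{N-1}\|\chi\|^2+r^N\|\beta\|^2$. By Lemmas \ref{lem count} and \ref{lem estimates} i), the squared norms of the four functions add up to at least a fixed positive multiple of $Q$. We show that their pairwise inner products are $o(Q)$. By symmetry there are four cases.

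The first estimate in Lemma \ref{lem estimates} i) gives $\langle s_1,\beta_1\rangle=o(r^{N-1/2})\|\chi\|\|\beta\|=o(Q)$. Part ii) with $I=\emptyset$ gives $\langle\beta_1,\beta_2\rangle=o(r^N)\|\beta\|^2$. Now apply part ii) with $I=\{x\}$ and sum over $x$. Since each curve has $O(r)$ rational points, the Cauchy--Schwarz inequality gives $\langle s_1,\beta_2\rangle=o(r^{N-1})\|\chi\|\cdot r^{1/2}\|\beta\|=o(Q)$. Finally,
\[
\langle s_1,s_2\rangle=\sum_{x,y}\ \sum_{C,D\in\Sm_{\{x,y\}},\ C\sim D}\chi(C,x)\chi(D,y).
\]
We apply part ii) to each inner sum. The error terms add up to $o(r^{N-1})\|\chi\|^2$, again because each curve has $O(r)$ rational points. The main terms vanish for $x=y$. For $x\ne y$ they are $\mu(x,y)\mu(y,x)/(e-2)!$, where $\mu(x,y):=\sum_{C\in\Sm_{\{x,y\}}}\chi(C,x)$. By part iii), their sum is at most $r^{N-2}\|\chi\|^2$ in absolute value.

Expanding $\|s_1-s_2-\beta_1+\beta_2\|^2=0$ now gives $Q=0$ for large $r$. So $\varphi_D(x)=a(D)+b(x)$ for $D\in\Sm$ and $x\in D(\F_r)$, and $\alpha-ea$ is constant on $\Sm$.

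\emph{Step 2: curves in $\RS$.} Let $Z=C+C'\in\RS$. On the smooth $\F_r$-points of $Z$ which lie on $C$, let $\chi$ be $\varphi_C-b$ minus its mean there. Define $\chi$ on $C'$ in the same way. By \eqref{eq cocycle} and Step 1, the sum $s(D)=\sum_{x\in D\cap Z}\chi(x)$ has the same value $\kappa$ for all $D\sim Z$. The number of such $D$ is of order $r^N$. The two estimates in Lemma \ref{lem estimates} i) thus give $\kappa=o(r^{-1/2})\|\chi\|$ and $\|\chi\|^2=O(r)\kappa^2$. Hence $\chi=0$ for large $r$.

So $\varphi_C-b$ is constant on the support of $\operatorname{div}f_C$, a divisor of degree zero. We conclude that $\lambda(\xi)=b\bigl(\sum_C\operatorname{div}f_C\bigr)=0$.
\end{proof}

\begin{satz}\label{satz P}
Over the algebraic closure $k$ of a finite field, $(\PR_2)$ holds, and every product of three smooth projective curves has property $(\PR)$.
\end{satz}
\begin{proof}
The $k$-points of abelian varieties are torsion. Hence numerically trivial divisors are torsion. So are zero-cycles of degree zero on a surface, since they lie on smooth irreducible curves. Now $(\PR_2)$ follows from the list before Lemma \ref{lem P} and Proposition \ref{prop K2}.

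For $Y=C_1\times C_2\times C_3$ we use an argument of Soul\'e \cite{Soule}. Correspondences act on the cohomology of a cycle module \cite{Rost, Deglise}. So $\HH^q(M,\KS^p)$ is defined for rational Chow motives $M$, and a Lefschetz twist shifts $(p,q)$ by $(1,1)$. The motive of $Y$ is the sum of $M:=h^1(C_1)\otimes h^1(C_2)\otimes h^1(C_3)$ and twists of summands of motives of surfaces. By $(\PR_2)$, it suffices to prove $\HH^q(M,\KS^p)=0$ for all $p,q$.

Choose models over some $\F_r$, and let $\Phi$ be the $k$-linear Frobenius endomorphism. The absolute $r^j$-Frobenius is the identity on the space $Y$ and multiplies $\KS^p$ by $r^{jp}$. It is the composite of $\Phi^j$ with the $r^j$-Frobenius of $k$. A class $a\in\HH^q(Y,\KS^p)$ is represented by a cocycle defined over a finite field, so
\begin{equation}\label{eq Frob}
(\Phi^j)^*a=r^{jp}a\quad\text{for some }j\ge1.
\end{equation}
By Weil's theorem for curves, $\Phi$ is annihilated on $M$ by a rational polynomial whose complex roots have absolute value $r^{3/2}$. So $\Phi^j-r^{jp}$ is invertible on $M$, and the vanishing follows.
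\end{proof}

\section{Poincar\'e duality}\label{sec PD}

We return to an arbitrary residue field and prove the theorems of the introduction, beginning with the criterion.

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume i). By Theorem \ref{satz fields} i) and Proposition \ref{prop nondiv}, $X$ has $\PD$ at all points which are not divisorial. By Theorem \ref{satz fields} ii) and Lemma \ref{lem field}, it has $\PD$ at the divisorial points. This gives ii).

Assume ii). The space $X$ has a $K$-point, so it contains an open polydisc. Rescaled copies of this polydisc cover $\A^{n,\an}$, so $\NS$ is acyclic on $\A^{n,\an}$. A finitely generated field of transcendence degree less than $n$ over $k$ is generated by $n$ elements. It is thus of the form $k(z)$ with $z\in\A^n_k$, and has $\PD$ by Corollary \ref{kor point}. Now Theorem \ref{satz fields} gives iii).

If smooth projective models exist, then iii) implies i). They exist in dimension at most $3$ by resolution of singularities (see \cite{CP} for positive characteristic).
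\end{proof}

\begin{lem}\label{lem ruled}
If $(\PR_{n-1})$ holds, every uniruled field of transcendence degree $n$ over $k$ has a finite extension with a smooth projective model satisfying $(\PR)$.
\end{lem}
\begin{proof}
By \cite{deJong}, some finite extension has a model $Y\times\PP^1$ with $Y$ smooth and projective. Localization and homotopy invariance for cycle modules \cite{Rost} give
$\HH^q(Y\times\PP^1,\KS^p)=\HH^q(Y,\KS^p)\oplus\HH^{q-1}(Y,\KS^{p-1})$.
For $p=q$ this decomposition respects numerical equivalence. So $(\PR)$ passes from $Y$ to $Y\times\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $n\geq1$. By Theorem \ref{satz P} and Lemma \ref{lem ruled}, $V$ satisfies condition i) of Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The first assertion of i) follows from Theorem \ref{thm2} and Lemma \ref{lem ruled}. If $k$ is algebraic over a finite field, $(\PR_2)$ holds by Theorem \ref{satz P}. Otherwise, elliptic curves over $k$ have infinite rank \cite{FJ}, so $(\PR_1)$ fails. This proves the rest of i), and ii) follows from Theorem \ref{thm2}.
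\end{proof}

The failure in ii) can be made explicit. Let $V\subset\PP^{2,\an}$ be the tube of a smooth cubic $Y\subset\PP^2_k$. By Proposition \ref{prop tube}, $\HH^{0,0}(V)=\R$ and $\HH_c^{2,2}(V)=\mathrm{Pic}(Y)\otimes\R$. The second space has infinite dimension unless $k$ is algebraic over a finite field.

It remains to justify the examples given after Theorem \ref{thm1}.

\begin{prop}\label{prop points}
\begin{enumerate}
\item A compact subset of a smooth space of dimension $n\geq1$ contains only finitely many divisorial points which are not uniruled.
\item If a smooth $K$-variety $X$ is uniruled, then so are all divisorial points of $X^{\an}$.
\item If $X$ is dominated by a product of curves, then every divisorial point of $X^{\an}$ is uniruled or dominated by a product of curves.
\end{enumerate}
\end{prop}
\begin{proof}
We start with two observations on a divisorial point $x$ of an $n$-dimensional space.

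(a) Suppose that there is a map to a space of dimension $n-1$ such that a point over $x$ in the geometric fibre has a neighbourhood which embeds in $\PP^{1,\an}_\Omega$. Then $\Ht(x)$ embeds in $\widetilde\Omega(t)$, and $\trdeg\widetilde\Omega\le n-1$. Since $\Ht(x)$ is finitely generated, it is uniruled.

(b) Suppose that $x$ lies in the generic fibre of a strictly semistable formal scheme, and that its reduction $z$ is not a generic point. Near $z$, the formal scheme is a semistable curve over a base of relative dimension $n-1$, with $z$ closed in its fibre. Indeed, if $z$ is a smooth point, omit from a system of \'etale coordinates one which is algebraic over the others at $z$. Otherwise, take an \'etale map to $\Spf K^\circ\langle t_0,\dots,t_n\rangle/(t_0\cdots t_j-a)$ with $t_0(z)=t_1(z)=0$, and use $(t_0t_1,t_2,\dots,t_n)$. The tubes of closed points of a semistable curve are discs or annuli \cite[Propositions 2.2 and 2.3]{BL}. So $x$ is uniruled by (a).

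By Temkin's altered local uniformization \cite{Temkin}, a compact strictly analytic domain in a smooth space has a quasi-\'etale covering by the generic fibre of a quasi-compact strictly semistable formal scheme. The preimages of a divisorial point which is not uniruled have the same properties. By (b) they reduce to generic points, and there are only finitely many such points. This proves i).

A divisorial point of $X^{\an}$ is an absolute value on $K(X)$. It extends to any finite extension, with a finite extension of residue fields. In ii) we may thus assume $X=S\times\PP^1$, and (a) applies. In iii) we may assume $X=\prod X_i$ with smooth projective curves $X_i$. The projections of $x$ are of type $2$, so they reduce to the generic points of smooth open parts $\US_i$ of suitable semistable models. If $x$ reduces to the generic point of the special fibre of $\prod\US_i$, then $\Ht(x)$ is the function field of a product of curves. Otherwise (b) applies.
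\end{proof}

\begin{kor}
If the space $V$ in Theorem \ref{thm1} is compact, then the numbers $h^{p,q}(V):=\dim\HH^{p,q}(V)$ are finite, and $h^{p,q}(V)=h^{n-p,n-q}(V)$.
\end{kor}
\begin{proof}
Each of $\HH^{p,q}(V)$ and $\HH^{n-p,n-q}(V)$ is the dual of the other. This is possible only in finite dimension.
\end{proof}

\begin{bem}\label{rem conj}
By Theorem \ref{satz fields}, Proposition \ref{prop nondiv} and Theorem \ref{thm3}, the following are equivalent: $(\PR_d)$ holds; all smooth spaces of dimension at most $d$ have $\PD$; all open subsets of $\PP^{d+1,\an}$ have $\PD$. For $k$ algebraic over a finite field, we have proved them for $d\le2$ only.

They hold for such $k$ and all $d$ if one assumes two conjectures for smooth projective varieties over finite fields $\F_r$. The first is Beilinson's, that numerically trivial classes in $\CH^p_\Q$ vanish. The second is Tate's, that the rank of codimension $p$ cycles modulo numerical equivalence is the multiplicity of $r^p$ as an eigenvalue of Frobenius on $\ell$-adic cohomology.

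The deduction follows Geisser \cite{Geisser}. The first conjecture makes the endomorphism algebra of the motive of $Y$ finite-dimensional, with faithful action on cohomology. Fix $p$, and choose a model over a field $\F_r$ over which all of $\CH^*(Y)_\Q$ is defined. Dual bases of cycles split off a sum of copies of the $p$-th power of the Lefschetz motive, which contributes only to $\HH^p(Y,\KS^p)$. By the second conjecture, all $\Phi^j-r^{jp}$ are invertible on the complementary motive. By \eqref{eq Frob}, that motive has no cohomology with coefficients in $\KS^p$.
\end{bem}

\end{document}
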